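\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hilbl}{^{[\ell]}}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\title[Products of determinants and strange duality]{Products of determinants and strange duality\\ over rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

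\begin{document}

\begin{abstract}
Goller and Lin proved that Le Potier's strange morphism is injective when the Hilbert scheme of points is paired with sheaves of higher rank and sufficiently positive determinant, over the projective plane and admissible blowups of Hirzebruch surfaces. We give a short proof of their theorem under weaker explicit hypotheses. We show by elementary means that products of determinants span the sections of the determinant line bundle on the Hilbert scheme. These products come from direct sums of rank one sheaves, which are limits of semistable sheaves. The proof of injectivity needs no Gaeta resolutions, no finite Quot schemes, and no formula for the number of sections.
\end{abstract}

\maketitle

\section{Introduction}

Le Potier's \emph{strange duality conjecture} \cite{LP05} predicts a perfect pairing between the sections of determinant line bundles on two moduli spaces of sheaves with orthogonal classes. When both ranks are one, it reduces to a statement about exterior powers \cite{MO08}. For the Hilbert scheme of points paired with sheaves of higher rank, Bertram, Goller, and Johnson \cite{BGJ16} adapted the finite Quot scheme method of Marian and Oprea \cite{MO07}. Goller and Lin \cite[Theorem 1.6]{GL} used this method to prove that the strange morphism is injective over $\bp^2$ and over admissible blowups of Hirzebruch surfaces. They show through Gaeta resolutions that a certain Quot scheme is finite and reduced, compute its length with a virtual class \cite{GL22}, and match the length with the number of sections by the Segre--Verlinde correspondence \cite{GM22}. The purpose of this paper is to prove their injectivity theorem directly.

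\medskip

We work over $\bc$ and write line bundles on surfaces additively. Let $S$ be $\bp^2$ or an admissible blowup $X$ of $\mathbb{F}_e$ (Definition~\ref{defn:admissible}), with canonical class $K$. The group $\Pic X$ has a basis $\D=\{A,C,D_1,\dots,D_t\}$, recalled in \S~\ref{sect:divisors}. On $\bp^2$, let $\D$ consist of the class of a line. We call the coordinates of a divisor in this basis its \emph{weights}, and we fix an ample divisor $H$ with positive weights.

Fix $r\geqslant 2$ and $\ell\geqslant 1$. Recording rank, determinant, and Euler characteristic, consider the classes
\[
\sigma=(r,L,r\ell)\qquad\text{and}\qquad \rho=(1,0,1-\ell).
\]
Let $M(\sigma)$ and $M(\rho)=S\hilbl$ be the moduli spaces of Gieseker $H$-semistable sheaves, with determinant line bundles $\Theta_\rho$ and $\Theta_\sigma$, respectively. The \emph{strange morphism} (see \S~\ref{ss:theta}) is a linear map
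\[
\SD_{\sigma,\rho}\colon H^0(S\hilbl,\Theta_\sigma)^*\to H^0(M(\sigma),\Theta_\rho).
\]
For a vector bundle $V$ on $S$, let $V\hilbl$ be the bundle on $S\hilbl$ with fibers $H^0(V|_Z)$.

We say that $L$ is \emph{$\ell$-positive} in the following cases:
\begin{itemize}
\item $S=\bp^2$ and $\deg L\geqslant 6r\ell$;
\item $S=X$, the weights of $A$ and $C$ in $L$ are at least $r(2\ell-1)$, and the other weights are at least $r\ell$.
\end{itemize}

\begin{thm}\label{thm:main}
Suppose that $L$ is $\ell$-positive and that
\begin{equation}\label{eq:disc}
\Big(\frac{L}{r}-\frac{K}{2}\Big)^2\geqslant 2\ell+\frac{(K\cdot H)^2}{4H^2}.
\end{equation}
Then $M(\sigma)$ is non-empty, and:
\begin{enumerate}[(a)]
\item If $\Theta_\sigma$ has no higher cohomology, then $\SD_{\sigma,\rho}$ has rank $\int_{S\hilbl}c_{2\ell}(V\hilbl)$, where $V$ is a vector bundle of class $\sigma+\rho$;
\item $\SD_{\sigma,\rho}$ is injective.
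\end{enumerate}
\end{thm}

The positivity conditions of \cite{GL} imply all of these hypotheses, including the one in (a), as we check in the appendix. So Theorem~\ref{thm:main} contains \cite[Theorem 1.6]{GL}. We prove (b) first. Part (a) then follows from the numerical identity that \cite{GL} quotes in order to pass from (a) to (b), and this is our only use of that identity. We do not reprove the results of \cite{GL} on Gaeta resolutions or Quot schemes.

The main step concerns sections on the Cartesian power $S^\ell$. Let
\[
\Gamma_\ell(L)\subset H^0(S^\ell,L^{\boxtimes\ell})=H^0(L)^{\otimes\ell}
\]
be the space of sections that transform by $\sgn^r$ under $\mathfrak{S}_\ell$ and vanish to order at least $r$ along each pairwise diagonal. Given a decomposition $L=L_0+\dots+L_{r-1}$, let
\[
\Pi_\ell(L_0,\dots,L_{r-1})\subset\Gamma_\ell(L)
\]
be the span of the products $\omega_0\cdots\omega_{r-1}$, where $\omega_k$ is a determinant $\det(s_j(z_i))_{1\leqslant i,j\leqslant\ell}$ with $s_1,\dots,s_\ell\in H^0(L_k)$. For $\ell=0$, both spaces are $\bc$. The decomposition is \emph{balanced} if, for each $D\in\D$, the weights of $D$ in the $L_k$ differ by at most one.

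\begin{thm}\label{thm:span}
If $L$ is $\ell$-positive, then $\Pi_\ell(L_0,\dots,L_{r-1})=\Gamma_\ell(L)$ for every balanced decomposition of $L$.
\end{thm}

Here is how this gives Theorem~\ref{thm:main}(b). Injectivity means that the theta functions $\theta_W$ of semistable sheaves $W$ span $H^0(\Theta_\sigma)$. This space embeds in $\Gamma_\ell(L)$, so by Theorem~\ref{thm:span} it is spanned by the theta functions of sheaves $\bigoplus_k L_k\otimes\I_{Y_k}$, with $Y_k$ finite. For suitable $L_k$ such a sheaf deforms to semistable ones, so its theta function lies in the span of theirs.

The closest earlier work on Theorem~\ref{thm:span} is that of Cavey, who compared the analogous spaces on $\bc^2$ by their trailing terms \cite[\S~3]{Cav22} and described the trailing terms over Hirzebruch surfaces \cite{Cav24}. The use of trailing terms and the divisibility argument in Step 1 of Lemma~\ref{lem:reduce} are his. To reach non-toric surfaces with explicit bounds, we expand along a rational curve in only some of the $\ell$ variables and treat the rest by induction, in the spirit of the Horace method \cite{Hir85}. Agostini and Park \cite[Theorem C]{AP25} prove a related non-effective result on all surfaces, the projective normality of $S\hilbl$ in sufficiently ample Pl\"ucker embeddings, using a theorem of Haiman \cite{Hai01}. Our deformation argument follows the method of Dr\'ezet and Le Potier \cite{DLP85}; see also \cite{CH19}. The device of applying Bogomolov's inequality to the piece of smaller rank comes from \cite[\S~6.1]{GL}.

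\medskip

In \S~\ref{sect:divisors}, we collect the facts we need about divisors. In \S~\ref{sect:products}, we prove Theorem~\ref{thm:span}. In \S~\ref{sect:stability}, we give a criterion for a sheaf to deform to semistable sheaves. In \S~\ref{sect:sd}, we deduce Theorem~\ref{thm:main}. The appendix compares our hypotheses with those of \cite{GL}.

\section{Divisors on blowups of Hirzebruch surfaces}\label{sect:divisors}

On $\mathbb{F}_e$, let $A$ be the fiber class, $B$ a section with $B^2=-e$, and $C=B+eA$. The following surfaces and divisors were introduced in \cite[\S~2.1]{GL}.

\begin{defn}\label{defn:admissible}
An \emph{admissible blowup} $X=X_t\to\dots\to X_0=\mathbb{F}_e$ is obtained in two steps, either of which may be empty. First, blow up distinct points $p_i\notin B$, for $i\in S_0=\{1,\dots,s\}$. Second, blow up distinct points $p_j$, for $j\in S_1=\{s+1,\dots,t\}$, where each $p_j$ is a tangent direction at some $p_i$ other than that of the fiber; we then write $j\succ i$. If $e=0$, we require $t=0$.
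\end{defn}

Let $E_1,\dots,E_t$ be the total transforms of the exceptional curves, so that $K=-(e+2)A-2B+\sum E_i$. The basis $\D$ consists of $A$, $C$, and
\[
D_i=C-E_i\quad(i\in S_0),\qquad D_j=C+A-E_i-E_j\quad(j\succ i).
\]

\begin{lem}\label{lem:divisors}
\begin{enumerate}[(a)]
\item Each $D\in\D$ is the class of a smooth rational curve, and $D^2\geqslant 0$.
\item A divisor with non-negative weights is nef and effective, and has no higher cohomology.
\item $D\cdot H<-K\cdot H$ for each $D\in\D$.
\end{enumerate}
\end{lem}

\begin{proof}
All of this is clear on $\bp^2$. On $X$, part (a) is clear for $A$ and $C$. For the other classes we have $e\geqslant1$, and we view $\mathbb{F}_e\setminus B$ as the total space of $\oo_{\bp^1}(e)$. For $D_i$, take the graph of a general section through $p_i$. For $D_j$, take the closure of the graph of a general rational section with one simple pole that passes through $p_i$ in the direction $p_j$. As $\oo(e)$ separates two points and $\oo(e+1)$ separates three, including infinitely near ones, these curves exist and miss the other centers. Their strict transforms have classes $D_i$ and $D_j$, with $D_i^2=e-1$ and $D_j^2=e$.

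By (a), the members of $\D$ are nef and effective. The vanishing in (b) follows by induction, starting from $\oo_X$, from the sequences
\[
0\to\oo(N)\to\oo(N+D)\to\oo_{\bp^1}((N+D)\cdot D)\to0.
\]

For (c), the class $-K-A-C=A+B-\sum E_i$ has degree $1$ on $A$ and $C$, and degree $0$ on $D_1,\dots,D_t$. As $A+C-D$ is effective, $D\cdot H\leqslant(A+C)\cdot H<-K\cdot H$.
\end{proof}

\begin{lem}\label{lem:balanced}
Every $L$ has a balanced decomposition with $|(L_k-L_{k'})\cdot H|<-K\cdot H$ for all $k,k'$.
\end{lem}

\begin{proof}
Distribute the members of $\D$ one at a time. If $D$ has weight $qr+q'$ with $0\leqslant q'<r$, add $qD$ to every summand, and one more $D$ to the $q'$ summands of currently smallest $H$-degree. The $H$-degrees then never differ by more than $\max_{D\in\D}D\cdot H$, and Lemma~\ref{lem:divisors}(c) applies.
\end{proof}

\section{Products of determinants}\label{sect:products}

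In this section, a product of spaces of polynomials means the span of the products of their elements.

\subsection{Symmetric polynomials}

Given integers $0\leqslant a_1\leqslant\dots\leqslant a_n$, put
\begin{equation}\label{eq:blocks}
I_c=\{i\mid a_i=c\},\qquad J_c=\{i\mid a_i\leqslant c<a_i+r\}=I_{c-r+1}\sqcup\dots\sqcup I_c.
\end{equation}
For $J\subset\{1,\dots,n\}$, let $R(J,d)$ be the space of symmetric polynomials in $(y_i)_{i\in J}$ of degree at most $d$ in each variable. It is the space of sections of $\oo(d)$ on $\Sym^{|J|}\bp^1=\bp^{|J|}$, and we set $R(\emptyset,d)=\bc$.

\begin{lem}\label{lem:symmetric}
If $h_c\geqslant n-1$ whenever $J_c\ne\emptyset$, then
\[
\prod_c R(J_c,h_c)=\prod_c R(I_c,h_c+\dots+h_{c+r-1}).
\]
\end{lem}

\begin{proof}
Let $J=P_1\sqcup\dots\sqcup P_q$ be a partition of a subset of $\{1,\dots,n\}$ into non-empty parts. We claim that if $d_1,\dots,d_{q-1}\geqslant n-1$ and $d_q\geqslant0$, then
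\begin{equation}\label{eq:koszul}
R(J,1)\cdot\prod_j R(P_j,d_j)=\prod_j R(P_j,d_j+1).
\end{equation}
On $Y=\prod_j\Sym^{|P_j|}\bp^1$, the space $R(J,1)$ generates $\oo(1,\dots,1)$, since it is pulled back along the addition map $Y\to\Sym^{|J|}\bp^1$. By the Koszul complex, it suffices to check that
\[
H^i(Y,\oo(d_1-i,\dots,d_q-i))=0\qquad\text{for }1\leqslant i\leqslant n.
\]
The first $q-1$ degrees are at least $-1$, so those factors have no higher cohomology, and $H^i(\oo(d_q-i))=0$ on any projective space. The K\"unneth formula proves the claim.

Now write $R(J_c,h_c)=R(J_c,1)^{h_c}$ and multiply one factor at a time, in order of increasing $c$. When we reach $J_c$, each non-empty part $I_{c'}\subset J_c$ with $c'<c$ already has degree at least $h_{c'}\geqslant n-1$. So \eqref{eq:koszul} applies at every step.
\end{proof}

\subsection{Expansion along a rational curve}

Let $D\subset S$ be a smooth rational curve, $\infty\in D$ a point, and $y$ an affine coordinate on $D\setminus\infty$. A line bundle $N$ on $S$ has a trivialization over $D\setminus\infty$, unique up to a scalar, so its global sections restrict to a space of polynomials $\res(N)$. We have
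\begin{equation}\label{eq:res}
\res(N)\subset\bc[y]_{\leqslant N\cdot D},\qquad\text{with equality if }H^1(N-D)=0.
\end{equation}
Given $L=L_0+\dots+L_{r-1}$, define line bundles $N_c$ for $c\geqslant0$ by
\[
N_{k+qr}=L_k-qD\qquad(0\leqslant k<r,\ q\geqslant0).
\]
Then $N_c+\dots+N_{c+r-1}=L-cD$.

Near the point $y=0$ of $D$, choose analytic coordinates $(x,y)$ with $D=\{x=0\}$, and trivialize the $L_k$. Make these choices so that along $D$ they induce the above trivializations of $\oo(-D)$ and the $L_k$. The \emph{order} of a nonzero $f\in H^0(L)^{\otimes\ell}$ is the lexicographically least $a=(a_1,\dots,a_\ell)$ such that $x_1^{a_1}\cdots x_\ell^{a_\ell}$ occurs in the expansion of $f$.

Writing $f$ in a basis adapted to the filtration of $H^0(L)$ by the subspaces $H^0(L-cD)$ shows two things. Only finitely many orders occur, and for $n\leqslant\ell$ the coefficient $f^*$ of $x_1^{a_1}\cdots x_n^{a_n}$ in $f$ satisfies
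\begin{equation}\label{eq:coefficient}
f^*\in\res(L-a_1D)\otimes\dots\otimes\res(L-a_nD)\otimes H^0(L)^{\otimes(\ell-n)}.
\end{equation}
If $f\in\Gamma_\ell(L)$, then $a_1\leqslant\dots\leqslant a_\ell$ by symmetry.

\begin{lem}\label{lem:reduce}
Let $f\in\Gamma_\ell(L)$ have order $a$. Let $0\leqslant n\leqslant\ell$ and $b\geqslant0$ be integers with
\[
a_i\leqslant b-r\ \text{ for }i\leqslant n,\qquad a_i\geqslant b\ \text{ for }i>n.
\]
Suppose that:
\begin{enumerate}[(i)]
\item for $0\leqslant c<b$, $\res(N_c)=\bc[y]_{\leqslant d_c}$ for some $d_c\geqslant 2n-2$;
\item for $0\leqslant c\leqslant b-r$, $\res(L-cD)$ consists of polynomials of degree at most $d_c+\dots+d_{c+r-1}$;
\item $\Pi_{\ell-n}(N_b,\dots,N_{b+r-1})=\Gamma_{\ell-n}(L-bD)$.
\end{enumerate}
Then there is $g\in\Pi_\ell(L_0,\dots,L_{r-1})$ such that $f-g$ is zero or has order greater than $a$.
\end{lem}

\begin{proof}
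Define $I_c$ and $J_c$ from $a_1,\dots,a_n$ by \eqref{eq:blocks}, and let $f^*$ be as in \eqref{eq:coefficient}. Let $\Phi$ be the product over $c<b$ of the Vandermonde determinants of $(y_i)_{i\in J_c}$. Counting the sets $J_c$ that contain both $i$ and $j$ gives
\[
\Phi=\prod_{i<j\leqslant n}(y_j-y_i)^{\max(0,\,r-(a_j-a_i))}.
\]

\emph{Step 1: $\Phi$ divides $f^*$.} Fix $i<j\leqslant n$ with $\delta=a_j-a_i<r$, and let $\mathfrak{p}=(x_i-x_j,y_i-y_j)$, so that $f\in\mathfrak{p}^r$. Take the coefficient of $\prod_{k\leqslant n,\,k\ne i,j}x_k^{a_k}$ in $f$, and let $u$ be its part of degree $a_i+a_j$ in $(x_i,x_j)$. Then $u\in\mathfrak{p}^r$, and $u$ is symmetric up to sign in the $i$th and $j$th points. By minimality of $a$, it is divisible by $x_i^{a_i}$. Hence $u=(x_ix_j)^{a_i}v$, where $v$ is a form of degree $\delta$ in $(x_i,x_j)$.

Since $\mathfrak{p}^r$ is primary, $v\in\mathfrak{p}^r$. Thus $v$ is a combination of the elements $(x_i-x_j)^q(y_i-y_j)^{r-q}$ with $q\leqslant\delta$, and is divisible by $(y_i-y_j)^{r-\delta}$. So is its coefficient of $x_j^\delta$, which is $f^*$.

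\emph{Step 2: $f^*$ is a sum of products of determinants.} In the last $\ell-n$ points, $f^*$ inherits the symmetry of $f$ and its vanishing along the diagonals. It is divisible by $x_{n+1}^b$ because $a_{n+1}\geqslant b$, so by symmetry it vanishes to order at least $b$ along $D$ in each of these points. Its last tensor factor therefore lies in $\Gamma_{\ell-n}(L-bD)\subset\Gamma_{\ell-n}(L)$.

A transposition within $I_c$ multiplies both $f^*$ and $\Phi$ by $(-1)^r$. Put $h_c=d_c-|J_c|+1\geqslant n-1$. By \eqref{eq:coefficient} and (ii),
\[
f^*/\Phi\in\Big(\prod_cR(I_c,h_c+\dots+h_{c+r-1})\Big)\otimes\Gamma_{\ell-n}(L-bD).
\]
By (i), the Vandermonde determinant of $J_c$ times $R(J_c,h_c)$ is the space of alternating polynomials $\bigwedge^{|J_c|}\res(N_c)$. Redefine $J_c=\{n+1,\dots,\ell\}$ for $b\leqslant c<b+r$. Lemma~\ref{lem:symmetric} and (iii) now express $f^*$ as a sum of terms
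\begin{equation}\label{eq:term}
\eta_0\,\eta_1\cdots\eta_{b+r-1},
\end{equation}
where $\eta_c$ is the determinant of $|J_c|$ sections of $N_c$ at the points indexed by $J_c$, restricted to $D$ if $c<b$.

\emph{Step 3: lifting.} Fix a term \eqref{eq:term} and $0\leqslant k<r$. The sets $J_c$ with $c\equiv k\pmod r$ cut $\{1,\dots,\ell\}$ into consecutive, possibly empty, intervals. View the sections used in the corresponding $\eta_c$ as $\ell$ sections of $L_k$, and let $\omega_k$ be their determinant.

The sections coming from $N_c$ are divisible by $x^{\lfloor c/r\rfloor}$, and this exponent increases strictly from one interval to the next. Expand $\omega_k$ as a sum over permutations. Those preserving every interval contribute
\[
\prod_{c\equiv k}\eta_c\ \cdot\prod_{c\equiv k,\ c<b}\ \prod_{i\in J_c}x_i^{\lfloor c/r\rfloor}
\]
plus terms whose exponent in $(x_1,\dots,x_n)$ is lexicographically greater. The other permutations contribute only such greater terms. Since $\sum_{c=a_i}^{a_i+r-1}\lfloor c/r\rfloor=a_i$, the product $\omega_0\cdots\omega_{r-1}$ equals $x_1^{a_1}\cdots x_n^{a_n}$ times \eqref{eq:term}, plus greater terms.

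Let $g$ be the sum of these products over all the terms \eqref{eq:term}. Then every exponent of $(x_1,\dots,x_n)$ in $f-g$ is greater than $(a_1,\dots,a_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:span}}

The case $\ell=0$ is trivial. Write $\Pi$ and $\Gamma$ for the two spaces. If $\Pi\ne\Gamma$, we choose a smooth rational curve $D$ with class in $\D$, and an element $f\in\Gamma\setminus\Pi$ of greatest order $a$. Verifying the hypotheses of Lemma~\ref{lem:reduce} then gives a contradiction.

Let $m$ be the weight of $D$ in $L$. As the decomposition is balanced, we may renumber the $L_k$ so that
\begin{equation}\label{eq:weight}
\text{the weight of $D$ in $N_c$ is }\lceil(m-c)/r\rceil\quad\text{for all }c\geqslant0.
\end{equation}
On $X$, each $L_k$ has weight at least $2\ell-1$ on $A$ and $C$, and at least $\ell$ on $D_1,\dots,D_t$. There we argue by induction on $t$, for all $\ell$ at once.

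\smallskip
\emph{Case 1: $S=\mathbb{F}_e$.} Take $D\in|C|$. For $c>m$, the divisor $L-cD$ has negative degree on the fibers, so $a_\ell\leqslant m$. Take $n=\ell$ and $b=m+r$. For $c<b$, the divisor $N_c-D$ has non-negative weights or has degree $-1$ on the fibers, so $H^1(N_c-D)=0$. By \eqref{eq:res}, (i) and (ii) hold with $d_c=N_c\cdot C\geqslant2\ell-1$. Condition (iii) is trivial.

\smallskip
\emph{Case 2: $S=X_t$ with $t\geqslant1$.} Let $E=E_t$, which is a $(-1)$-curve. Take $D\in|D_t|$ and $\infty=D\cap E$. The weight of $D$ in any divisor $N$ is $N\cdot E$, and
\begin{equation}\label{eq:D+E}
D+E\sim C\quad\text{if }t\in S_0,\qquad D+E\sim A+D_i\quad\text{if }t\succ i.
\end{equation}
Let $n$ be the largest index with $a_n\leqslant m+r(n-1)$, or $n=0$ if there is none, and let $b=m+rn$. Then $a_i\leqslant b-r$ for $i\leqslant n$, and $a_i>b$ for $i>n$.

For a divisor $N$, put $N^+=N-qE$ with $q=\max(0,-N\cdot E)$. As $qE$ is a fixed part of $|N|$, we have $H^0(N^+)=H^0(N)$ and $\res(N^+)=\res(N)$. When $q>0$, passing to $N^+$ replaces the weight of $D$ by $0$ and subtracts $q$ from the weights of the summands on the right in \eqref{eq:D+E}. By \eqref{eq:weight}, the divisors $N_c$ with $c<b+r$ have $q\leqslant n$. Hence these $N_c^+$ have non-negative weights.

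For $c<b$, the divisor $N_c^+-D$ equals either $N_{c+r}^+$, or $N_{c+r}^++E$ with $N_{c+r}^+\cdot E=0$. Adding such an $E$ does not change cohomology, so $H^1(N_c^+-D)=0$ by Lemma~\ref{lem:divisors}(b). One of $A$ and $C$ is absent from \eqref{eq:D+E}; it keeps its weight in $N_c^+$ and has positive degree on $D$. So (i) holds with $d_c=N_c^+\cdot D\geqslant2\ell-1$.

Any $r$ consecutive numbers $N_c\cdot E$ differ by at most one, so they do not include both a positive and a negative number. Thus
\[
(L-cD)^+=N_c^++\dots+N_{c+r-1}^+,
\]
and (ii) follows from \eqref{eq:res}.

Finally, $N_c\cdot E=-n$ for $b\leqslant c<b+r$. These $N_c^+$ are therefore pulled back from $X_{t-1}$, and each is obtained from some $L_k$ by dropping $D$ and subtracting $n(D+E)$. They form a balanced decomposition of an $(\ell-n)$-positive divisor on $X_{t-1}$. Removing fixed parts and contracting $E$ changes neither the spaces of sections nor the orders of vanishing at general points of the diagonals. So (iii) holds by induction.

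\smallskip
\emph{Case 3: $S=\bp^2$.} Here $m=\deg L\geqslant6r\ell$, and we use induction on $\ell$. Both $\Pi$ and $\Gamma$ are stable under $\GL_3$, so $\Gamma\setminus\Pi$ contains an eigenvector of the diagonal torus. Its total degrees in the three homogeneous coordinates add up to $\ell m$, so one of them is some $w\leqslant\ell m/3$. Let $D$ be the line where that coordinate vanishes, and let $x,y$ be the standard affine coordinates.

This time, choose $f$ of greatest order among the elements of $\Gamma\setminus\Pi$ that are homogeneous of degree $w$ in $(x_1,\dots,x_\ell)$. Lemma~\ref{lem:reduce} will still give a contradiction, since $g$ may be replaced by its component of degree $w$.

Put $\kappa=2m/(3\ell)\geqslant4r$. Since $\sum a_i=w<\kappa(1+\dots+\ell)$, there is a largest $n\geqslant1$ with $a_n<\kappa n$. Let $b=a_n+r$. For $i>n$, we have $a_i\geqslant\kappa(n+1)>b$. Moreover,
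\[
m-b>\frac{m}{\ell}\Big(\ell-\frac{2n}{3}\Big)-r\geqslant6r(\ell-n)+r(2n-1).
\]
Thus (i) and (ii) hold with $d_c=\deg N_c\geqslant2n-1$, and (iii) holds by induction. \qed

\section{Deformation to semistable sheaves}\label{sect:stability}

For a torsion-free sheaf $F$ of rank $r_F$, write $\nu_F=c_1(F)/r_F$ and $\Delta_F=\frac12\nu_F^2-\mathrm{ch}_2(F)/r_F$. Let $\mu_{\max}(F)$ and $\mu_{\min}(F)$ be the extreme slopes, with respect to $H$, of its Harder--Narasimhan factors. By Riemann--Roch, a sheaf of class $\sigma$ has discriminant
\[
\Delta=1-\frac{K^2}{8}+\frac12\Big(\frac Lr-\frac K2\Big)^2-\ell,
\]
so \eqref{eq:disc} is equivalent to
\begin{equation}\label{eq:disc2}
\Delta\geqslant1-\frac{K^2}{8}+\frac{(K\cdot H)^2}{8H^2}.
\end{equation}

\begin{prop}\label{prop:deform}
Assume \eqref{eq:disc2}. Let $W_0$ be a torsion-free sheaf of class $\sigma$ with
\begin{equation}\label{eq:spread}
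\mu_{\max}(W_0)-\mu_{\min}(W_0)<-K\cdot H.
\end{equation}
Then $W_0$ belongs to a flat family of torsion-free sheaves, over a smooth connected variety, whose general member is Gieseker semistable.
\end{prop}

\begin{proof}
Suppose $W$ satisfies \eqref{eq:spread}, and $F',F''$ are torsion-free sheaves whose Harder--Narasimhan slopes lie in $[\mu_{\min}(W),\mu_{\max}(W)]$. Then
\begin{equation}\label{eq:ext2}
\Ext^2(F',F'')=\Hom(F'',F'\otimes K)^*=0.
\end{equation}
In particular, $\Ext^2(W,W)=0$.

Write $W_0$ as a quotient of a sum of copies of $\oo(-qH)$ with $q\gg0$. In the corresponding Quot scheme, consider the open set of quotients $W$ that are torsion-free, satisfy \eqref{eq:spread}, and have $H^{>0}(W(qH))=0$. It is smooth, and its tangent space at each $W$ surjects onto $\Ext^1(W,W)$. Let $T$ be the connected component containing $W_0$.

Suppose that the general member $W$ of $T$ is not semistable. Its first or its last Harder--Narasimhan factor has rank at most $r/2$. So some step of the filtration gives a sequence
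\[
0\to F\to W\to G\to0
\]
in which a piece of smaller or equal rank is semistable. That piece has non-negative discriminant by Bogomolov's inequality \cite[Theorem 3.4.1]{HL10}.

The filtration varies flatly over a dense open subset of $T$ \cite[Theorem 2.3.2]{HL10}. Hence $F$ extends along every first-order deformation of $W$, which means that the composite
\[
\Ext^1(W,W)\to\Ext^1(F,W)\to\Ext^1(F,G)
\]
is zero. Both arrows are surjective, because $\Ext^2(G,W)=\Ext^2(F,F)=0$ by \eqref{eq:ext2}. Thus $\Ext^1(F,G)=0$ and $\chi(F,G)\geqslant0$. With $\xi=\nu_F-\nu_G$, Riemann--Roch turns this into
\[
\Delta_F+\Delta_G\leqslant1+\tfrac12\xi^2+\tfrac12K\cdot\xi.
\]
Let $\tau=\max(r_F,r_G)/r<1$. By additivity of the Chern character and the sign of the discriminant of the smaller piece,
\begin{align*}
\Delta&=\frac{r_F\Delta_F+r_G\Delta_G}{r}-\frac{\tau(1-\tau)}{2}\xi^2
\leqslant\tau(\Delta_F+\Delta_G)-\frac{\tau(1-\tau)}{2}\xi^2\\
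&\leqslant\tau-\frac{K^2}{8}+\frac12\Big(\tau\xi+\frac K2\Big)^2.
\end{align*}
Since $0\leqslant\xi\cdot H<-K\cdot H$, we have $|(\tau\xi+K/2)\cdot H|\leqslant|K\cdot H|/2$. The Hodge index theorem gives $(\tau\xi+K/2)^2\leqslant(K\cdot H)^2/(4H^2)$. As $\tau<1$, this contradicts \eqref{eq:disc2}.
\end{proof}

\section{Strange duality}\label{sect:sd}

Throughout this section, $L$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\subsection{Theta functions}\label{ss:theta}

We recall the construction from \cite{LP05}. Let $\mathscr{Z}\subset S\hilbl\times S$ be the universal subscheme, and let $p,q$ be the projections of $S\hilbl\times S$. For $W$ of class $\sigma$, the line bundle $\Theta_\sigma$ is the inverse of the determinant of $Rp_*(\I_{\mathscr{Z}}\otimes^{L}q^*W)$.

Suppose $W$ is torsion-free and $H^2(W)=0$. Then $W$ has projective dimension at most one, so $W\otimes^L\I_Z=W\otimes\I_Z$, and this sheaf has $H^2=0$ and $\chi=0$. The complex above is thus locally a map between vector bundles of equal rank. Its determinant is the \emph{theta function} $\theta_W\in H^0(\Theta_\sigma)$, defined up to a nonzero scalar.

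For a flat family $\{W_z\}$ of such sheaves over a variety $T$, the same construction gives a section of a line bundle on $T\times S\hilbl$. By the see-saw theorem, that line bundle has the form $\mathcal{N}\boxtimes\Theta_\sigma$. Hence:
\begin{equation}\label{eq:family}
\text{for $\phi\in H^0(\Theta_\sigma)^*$, the values $\phi(\theta_{W_z})$ form a section of $\mathcal{N}$.}
\end{equation}
Semistable sheaves of class $\sigma$ have $H^2=0$, since $L\cdot H>0>K\cdot H$. For them, $\mathcal{N}$ and the section in \eqref{eq:family} descend to $M(\sigma)$, giving $\Theta_\rho$ and $\SD_{\sigma,\rho}(\phi)$. In particular, $\SD_{\sigma,\rho}(\phi)=0$ implies $\phi(\theta_W)=0$ for all semistable $W$.

\subsection{Theta functions of direct sums}

Fix a decomposition $L=L_0+\dots+L_{r-1}$ as in Lemma~\ref{lem:balanced}. Each $L_k$ has no higher cohomology by Lemma~\ref{lem:divisors}(b). Also $h^0(L_k)\geqslant\ell$, since $L_k$ has weight at least $2\ell-1$ on $A$ (or degree at least $6\ell$ on $\bp^2$).

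\begin{prop}\label{prop:sums}
The space $H^0(\Theta_\sigma)$ is spanned by the theta functions of sheaves $W_0=\bigoplus_kL_k\otimes\I_{Y_k}$ of class $\sigma$, where the $Y_k\subset S$ are finite sets.
\end{prop}

\begin{proof}
For each $k$, choose $h^0(L_k)$ points of $S$ such that evaluation at them is an isomorphism on $H^0(L_k)$, and take the dual basis of $H^0(L_k)$. Let $Y_k$ consist of all but $\ell$ of these points. Then $L_k\otimes\I_{Y_k}$ has no higher cohomology, and its sections are spanned by $\ell$ of the basis vectors. Any $\ell$ basis vectors arise in this way. The sum $W_0=\bigoplus_kL_k\otimes\I_{Y_k}$ has class $\sigma$.

Away from the codimension two locus of subschemes meeting $\bigcup Y_k$, the complex defining $\theta_{W_0}$ is the direct sum of the evaluation maps
\[
H^0(L_k\otimes\I_{Y_k})\otimes\oo\to L_k\hilbl.
\]
Hence $\Theta_\sigma\cong\bigotimes_k\det L_k\hilbl$, and $\theta_{W_0}$ is the product of the determinants of these maps.

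Let $U\subset S^\ell$ be the set of points lying on at most one pairwise diagonal, and let $\widetilde U$ be its blowup along the diagonals. There is a dominant $\mathfrak{S}_\ell$-invariant morphism $\widetilde U\to S\hilbl$. Evaluation at the $\ell$ points gives an equivariant map from the pullback of $L_k\hilbl$ to $\bigoplus_i\mathrm{pr}_i^*L_k$. It is an isomorphism off the exceptional divisors and drops rank along them.

Taking determinants and multiplying over $k$, a section of $\Theta_\sigma$ yields a section of $L^{\boxtimes\ell}$ on $\widetilde U$ that transforms by $\sgn^r$ and vanishes to order at least $r$ along the exceptional divisors. It descends to $U$ and extends to $S^\ell$ by Hartogs' theorem. We obtain an injection
\[
H^0(\Theta_\sigma)\hookrightarrow\Gamma_\ell(L).
\]
It sends $\theta_{W_0}$ to $\omega_0\cdots\omega_{r-1}$, where $\omega_k$ is the determinant of the chosen $\ell$ basis vectors of $H^0(L_k)$. By multilinearity, these products span $\Pi_\ell(L_0,\dots,L_{r-1})$, which is $\Gamma_\ell(L)$ by Theorem~\ref{thm:span}.
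\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $W_0$ be as in Proposition~\ref{prop:sums}. Its Harder--Narasimhan slopes are the numbers $L_k\cdot H$, so it satisfies \eqref{eq:spread}. By Proposition~\ref{prop:deform}, it belongs to a family over an irreducible variety whose general member is semistable. In particular, $M(\sigma)$ is non-empty. Since $H^2(W_0)=0$, we may shrink the base so that $H^2$ vanishes for all members.

Suppose $\SD_{\sigma,\rho}(\phi)=0$. Then the section \eqref{eq:family} vanishes on a dense open set, and hence everywhere. So $\phi(\theta_{W_0})=0$. As the $\theta_{W_0}$ span $H^0(\Theta_\sigma)$, we conclude that $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By (b) and the hypothesis, the rank of $\SD_{\sigma,\rho}$ is $h^0(\Theta_\sigma)=\chi(\Theta_\sigma)$. On any smooth projective surface with $\chi(\oo_S)=1$, and for $V$ of class $\sigma+\rho$, one has
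\[
\chi(S\hilbl,\Theta_\sigma)=\int_{S\hilbl}c_{2\ell}(V\hilbl).
\]
Johnson \cite{Joh18} conjectured this identity and reduced it to the Segre--Verlinde correspondence, which was proved by Marian--Oprea--Pandharipande \cite{MOP22} and G\"ottsche--Mellit \cite[Corollary 1.2]{GM22}.
\end{proof}

\section*{Appendix: Comparison of positivity conditions}

We check that the hypotheses of \cite[Theorem 1.6]{GL} imply ours. Equation numbers in this appendix of the form (6.$\ast$) and (A.$\ast$) refer to \cite{GL}.

\emph{Weights.} On $X$, write $L=\alpha A+\delta C-\sum\gamma_iE_i$. Condition (A.2) requires
\[
\gamma_j\geqslant M,\qquad\gamma_i\geqslant M+\sum_{j\succ i}\gamma_j,\qquad\alpha,\delta\geqslant M+\sum_{i\in S_0}\gamma_i+r(\ell-1)
\]
for $j\in S_1$ and $i\in S_0$, where
\[
M=\max_{1\leqslant m\leqslant\ell}m(\ell+r+1-m)\geqslant(r+1)\ell.
\]
The weights of $D_j$ and $D_i$ in $L$ are $\gamma_j$ and $\gamma_i-\sum_{j\succ i}\gamma_j$, which are at least $M>r\ell$. The weights of $C$ and $A$ are $\delta-\sum_{S_0}\gamma_i$ and $\alpha-\sum_{S_1}\gamma_j$, which are at least $M+r(\ell-1)>r(2\ell-1)$. So $L$ is $\ell$-positive.

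\emph{Discriminant.} Write $H=uA+vC-\sum d_iE_i$, and put $\lambda=u/v+e/2$. Condition (6.4) says that $H$ has positive weights, and (6.5) includes $d_i/v\leqslant\lambda/(\lambda+1)$. Condition (A.3) reads
\[
\Delta\geqslant\frac{(\lambda+1)^2}{4\lambda}+\frac t8+\frac1r.
\]
Put $\epsilon=\sum d_i/(2v(\lambda+1))$. Then $-K\cdot H=2v(\lambda+1)(1-\epsilon)$, so $0\leqslant\epsilon<1$, and
\[
H^2=2\lambda v^2-\sum d_i^2\geqslant2\lambda v^2(1-\epsilon).
\]
Thus $(K\cdot H)^2/(8H^2)\leqslant(\lambda+1)^2/(4\lambda)$. Since $K^2=8-t$, we obtain \eqref{eq:disc2}.

\emph{Cohomology.} Condition (A.4) is exactly the hypothesis in Theorem~\ref{thm:main}(a).

\emph{The plane.} On $\bp^2$, the degree of $L$ is assumed in \cite{BGJ16,GL} to be sufficiently large. All of our hypotheses hold once $\deg L\geqslant6r\ell$. The inequality \eqref{eq:disc} is immediate. For a balanced decomposition,
\[
\Theta_\sigma\otimes K_{S\hilbl}^{-1}\cong\det(L_0-K)\hilbl\otimes\bigotimes_{k>0}\det L_k\hilbl.
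\]
The determinant of the tautological bundle of an $\ell$-very ample line bundle is very ample \cite{CG90}, and $\oo(d)$ is $\ell$-very ample for $d\geqslant\ell$. So $\Theta_\sigma$ has no higher cohomology, by Kodaira vanishing.

\end{document}
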